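# Sign reversal of the spin cloud around a hole in the doped Hubbard model: proof and exact crossover doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Next to a hole, the spins of a weakly doped antiferromagnet align more ferromagnetically than in the background, while those of a dilute Fermi gas align more antiferromagnetically. Quantum gas microscopes use this reversal to mark the crossover from a polaronic metal to a Fermi liquid, but it has been located only by measurement and numerics. We prove that it occurs in the infinite square-lattice Hubbard model in three regimes: weak coupling at every temperature, strong coupling at every temperature, and high temperature at every ratio $U/T$. In the first and last regimes the reversal is unique, and we determine its doping to leading order. At high temperature this doping follows from an explicit cubic equation. It starts as $U/12T$ and tends to $1/6$ at infinite repulsion.

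---

A hole moving through a Mott insulator rearranges the spins around it. How this dressing disappears with doping is a central question about the metals that form from such insulators [1].

Cold-atom microscopes image the dressing directly [2]. Koepsell *et al.* followed it with doping at $U/t\approx7.4$ and $T\approx0.52\,t$ [3]. They found that the connected correlation of the nearest-neighbour (NN) bond closest to a hole changes sign near $20\,\%$ doping, and that several observables become Fermi-liquid-like near $30\,\%$. Later experiments reached lower temperatures [4], diagonal tunneling [5] and frustrated lattices [6].

The correlator has been computed with quantum Monte Carlo and tensor networks [4,7,8], and variational states reproduce its reversal [9,10]. For a single hole at $U=\infty$, the ferromagnetic sign follows from Nagaoka's mechanism [11–13]. To our knowledge, there is no proof of the reversal in the thermodynamic limit and no formula for its doping.

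Here we supply both, in regimes that include arbitrarily low temperature and arbitrarily strong repulsion. All proofs are in the Supplementary Material (SM).

We consider

$$H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}-\mu N$$

in thermal equilibrium on $L\times L$ tori, with $L$ even and $L\to\infty$. We write $\beta=1/T$, $x=\beta t$, $u=\beta U$, $z=e^{\beta\mu}$ and $\delta=1-\langle n_i\rangle$. With $m_i=n_{i\uparrow}-n_{i\downarrow}$ and $h_i=(1-n_{i\uparrow})(1-n_{i\downarrow})$, the observable is

$$\Gamma=\langle h_3m_1m_2\rangle-\langle h_3\rangle\langle m_1m_2\rangle .\tag{1}$$

The correlator $C^c_\circ$ of Ref. [3] equals $\Gamma/(\langle h\rangle\langle m^2\rangle)$ and has the same sign. For a hole at $(0,0)$, the closest NN bond joins $(1,0)$ and $(1,1)$. The closest diagonal bond joins $(1,0)$ and $(0,1)$.

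We begin with weak repulsion. For free fermions, $\Gamma$ is never positive on the closest NN bond at $\delta\ge0$. An arbitrarily small interaction changes this.

**Result 1.** *For every $T>0$ there is $U_w(T)>0$ such that the following holds for $0<U<U_w$. On the closest NN bond, $\Gamma$ has exactly one zero $\delta^\star$ in $0\le\delta<1$. It is positive below this zero and negative above it, and*

$$\delta^\star=\kappa(T)\,U+O(U^2),\qquad \kappa(T)>0.\tag{2}$$

*On the closest diagonal bond, $\Gamma<0$ for all $0\le\delta<1$.*

Both signs agree with the measured pattern. The coefficient $\kappa$ is given by Eqs. (S7) and (S8), and the main work is to prove it positive at all temperatures. It approaches $1/12T$ for $T\gg t$ and exceeds $4\times10^{-4}/t$ for all $T\le t$.

Next, we treat the interaction to all orders. Let $Z_0=1+2z+z^2e^{-u}$, and define

$$P_u(z)=-\mathcal A+(\mathcal B-\mathcal Ce^{-u})z+(2\mathcal C-\mathcal A)e^{-u}z^2+\mathcal Ce^{-2u}z^3,\tag{3}$$

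where

$$\begin{aligned}
u^4\mathcal A&=\tfrac5{24}u^4+\tfrac{17}6u^3-7u^2+10u-5+(5-5u-\tfrac12u^2)e^{-u},\\
u^4\mathcal B&=\tfrac1{12}u^4+\tfrac13u^3+2u^2-8u+4+(2-2u+7u^2)e^{-u}-6e^{-2u},\\
u^4\mathcal C&=\tfrac1{12}u^4-7u^2-6+6\cosh u+4u\sinh u .
\end{aligned}\tag{4}$$

**Result 2.** *Fix $u\in(0,\infty]$. On the closest NN bond,*

$$\Gamma=4x^4z^3Z_0^{-5}P_u(z)+O(x^6).\tag{5}$$

*The polynomial $P_u$ has exactly one positive root $z_\star$, and $z_\star<e^{u/2}$. For sufficiently small $x$, $\Gamma$ has exactly one zero in $0<\delta<1$. It is positive below this zero and negative above it, and*

$$\delta^\star=\delta_0(u)+O(x^2),\qquad \delta_0(u)=\frac{1-z_\star^2e^{-u}}{1+2z_\star+z_\star^2e^{-u}} .\tag{6}$$

At $U=\infty$ the leading term of Eq. (5) is $x^4\delta(1-\delta)^3(1-6\delta)/48$, so $\delta_0=1/6$. The approach to the two limits is $\delta_0\simeq u/12$ and $\delta_0\simeq1/6-4/(3u)$. Solving the cubic gives:

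| $U/T$ | 1 | 2 | 4 | 8 | 14 | $\infty$ |
|---|---|---|---|---|---|---|
| $\delta_0$ | 0.081 | 0.140 | 0.171 | 0.147 | 0.136 | $1/6$ |

The dependence on $U/T$ is non-monotonic, and it is weak once $U/T$ exceeds about 2. The experiment [3] has $U/T\approx14$. Its value $x\approx2$ lies outside the proven range, so the comparison with $20\,\%$ is only indicative.

Finally, we show that the reversal extends to the whole cloud at strong coupling.

**Result 3.** *Fix $T>0$ and any three distinct sites.*

*(a) There is $\delta_2<1$ such that $\Gamma<0$ for $\delta_2<\delta<1$ and all $U\in[0,\infty]$.*

*(b) There is $\delta_1>0$ such that $\Gamma>0$ on every interval $[\delta',\delta_1]$ with $\delta'>0$, provided $U$ exceeds a threshold that depends on $T$, $\delta'$ and the sites.*

Part (a) shows that no repulsion can overturn the Pauli sign in the dilute metal. In part (b) the diagonal bond is also ferromagnetic, so this cloud is of Nagaoka type.

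These results sharpen the interpretation of the measured reversal. It is a property of the infinite lattice, and its doping is not universal, since it vanishes linearly with $U$. It also occurs within the convergence domain of perturbation theory, and at $T\gg t$, where antiferromagnetic correlations are arbitrarily weak. A sign change alone therefore does not establish a breakdown of the weakly interacting description. We have not proved the positive sign at the intermediate coupling and temperature of Ref. [3], nor uniqueness in the regime of Result 3. Our thresholds are not optimized, and we make no claim about quasiparticles or transport.

## Supplementary Material

### Convergence of the hopping expansion

We use the polymer representation of Ueltschi [14], with a bound on the weights that also covers large $x$. Expand $e^{-\beta H}$ in the hopping. For a connected set $V$, let $\rho(V)$ be the sum of all terms whose bonds form a connected graph with vertex set $V$, divided by $Z_0^{|V|}$.

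We need the following published result [15; 14, Prop. 2.2 and Eq. (2.23)]. Suppose that $|\rho(V)|\le\epsilon^{|V|}$ for a sufficiently small absolute constant $\epsilon$. Suppose also that the same bound holds, up to a fixed factor, for polymers containing the observable. Then expectation values are given by series that converge absolutely and uniformly in $L$. Their limits exist, are bounded, and inherit the analyticity of the weights.

Taking absolute values in the occupation basis removes the fermion signs. This produces the partition function $Z_V^+$ of two species of hard-core bosons. Every term of $\rho(V)$ contains at least $|V|/2$ hops, so for any $\lambda\ge1$

$$|\rho(V)|\le\lambda^{-|V|/2}\,Z_V^+(\lambda|x|,|z|)\,/\,|Z_0(z)|^{|V|}.$$

Inserting a local diagonal observable changes this bound by a fixed factor. We fix $\lambda$ as a large absolute constant. It then suffices to show that $Z_V^+\le(10|Z_0|)^{|V|}$.

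Let $\mathcal K_{ij}$ be the bosonic hopping operator on a bond, so that $\|\mathcal K_{ij}\|\le2$. The trace of an exponential is monotone under operator inequalities. This gives three domains of convergence, each uniform in $u\in[0,\infty]$.

*(i) High temperature.* Since $\sum\mathcal K_{ij}\le4|V|$, it suffices that $4\lambda|x|\le1$ and $Z_0(|z|)\le2|Z_0(z)|$. The second condition holds for $|\arg z|\le\pi/4$ and for $|z|\le1/10$. At $u=\infty$ it also holds for $|z|\ge10$.

*(ii) Low density.* Since $\sum\mathcal K_{ij}\le4N$, we have $Z_V^+\le(1+|z|e^{4\lambda x})^{2|V|}$. Hence $|z|\le e^{-4\lambda x}/10$ suffices.

*(iii) Few holes and doublons.* Put $q_i=1-m_i^2$. The operator $\mathcal K_{ij}$ has no matrix element between two states in which both sites are singly occupied. For any $\eta>0$, the Cauchy–Schwarz inequality therefore gives

$$\mathcal K_{ij}\le2\eta+2(1+1/\eta)(q_i+q_j).$$

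With $\eta=1/(4\lambda x)$ and $C=8\lambda x(1+4\lambda x)$, we obtain

$$Z_V^+\le e^{|V|}\big[2|z|+e^C(1+|z|^2e^{-u})\big]^{|V|}.$$

It suffices that $1/|z|$ and $|z|e^{-u}$ are both at most $e^{-C}/4$.

In each domain, dominated convergence shows that expectation values tend to their $U=\infty$ values as $u\to\infty$, locally uniformly in $z$. At $U=\infty$ they are analytic in $1/z$ at $1/z=0$. The density is nondecreasing in $\mu$ by convexity, and strictly increasing wherever it is analytic.

### Dilute and strong-coupling limits

*Low density.* Write $h_3=1-n_3+n_{3\uparrow}n_{3\downarrow}$. The last term contributes $O(z^4)$ to $\Gamma$.

Let $K_k$ be the kernel of $e^{-\beta H}$ at $\mu=0$ for $k$ distinguishable particles, with repulsion $U$ between any two on the same site. Antisymmetrizing these kernels gives the fermionic traces [16]. In the spin sum of $m_1m_2$, a permutation contributes only if sites 1 and 2 lie in the same cycle. Thus

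$$\begin{aligned}\Gamma=-z^3\big\{&4[K_1(3;3)K_2(12;21)-K_3(123;213)]\\&+2K_3(123;231)+2K_3(123;312)\big\}+O(z^4).\end{aligned}\tag{S1}$$

Each $K_k$ is a positive path integral with weight $e^{-U\times\text{overlap time}}$. Dropping the interaction with the third particle increases this weight, so the square bracket is nonnegative.

The last two kernels are at least their values at $U=\infty$. Those values are positive, because three particles on $\mathbb Z^2$ can be permuted without meeting. By (ii) and Cauchy's estimate, the remainder is uniform in $U$, as is $\langle n_i\rangle=2K_1(3;3)z+O(z^2)$. This proves Result 3(a).

*Strong coupling.* At $U=\infty$, both $\langle h_3\rangle$ and $\langle m_1m_2\rangle$ are $O(1/z)$. The coefficient of $1/z$ in $\Gamma$ is therefore a sum over closed walks of one hole that start at site 3.

Such a walk has even length and induces an even permutation, so its weight is positive [11–13]. Its spin sum is positive if sites 1 and 2 share a cycle, and zero otherwise. Walks of the first kind exist, because the sliding puzzle on a rectangle realizes every even permutation [17]. One such walk gives a positive lower bound independent of $L$.

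By (iii), $\Gamma>0$ and $\delta>0$ for all sufficiently small $1/z>0$, and $\delta\to0$ as $1/z\to0$. Locally uniform convergence as $U\to\infty$ proves Result 3(b).

### Fourth-order correlator

We expand about the atomic limit [18] and rescale imaginary time to $[0,1]$. An isolated site is empty with probability $a=1/Z_0$. It carries a given spin with probability $b=z/Z_0$, and a doublon with probability $d=z^2e^{-u}/Z_0$.

A term of the cumulant $\Gamma$ must connect all three sites, with an even number of hops at each site. Take site 2 adjacent to the hole. The lowest order is then $x^4$, with two contributions: the chain 1–2–3 with each bond used twice, and the plaquette with each bond used once.

*Time integrals.* Define

$$S(n_1,n_2,n_3)=\int_{0<\tau_1<\dots<\tau_4<1}e^{-u\sum_jn_j(\tau_{j+1}-\tau_j)}\,d^4\tau .$$

This is symmetric in its arguments. It is the inverse Laplace transform of $s^{-2}\prod_j(s+n_ju)^{-1}$ at time 1. We need $S_0=S(0,0,0)=1/24$ and the following cases:

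| Integral | $u^4\times$ value |
|---|---|
| $S_1=S(1,0,0)$ | $u^3/6-u^2/2+u-1+e^{-u}$ |
| $S_2=S(1,1,0)$ | $u^2/2-2u+3-(3+u)e^{-u}$ |
| $S_3=S(1,1,1)$ | $u-3+(3+2u+u^2/2)e^{-u}$ |
| $S_-=S(-1,0,0)$ | $e^u-1-u-u^2/2-u^3/6$ |
| $S'=S(1,2,1)$ | $u/2-5/4+(1+u)e^{-u}+e^{-2u}/4$ |
| $S''=S(1,-1,0)$ | $\cosh u-1-u^2/2$ |

We also set $w=\int_0^1(1-s)e^{-us}ds=(u-1+e^{-u})/u^2$ and $\bar w=w(-u)$.

*Plaquette.* All four hops have the same direction and the same spin $\sigma=\pm1$. Introduce integral kernels on $[0,1]$, as functions of $y=\tau-\tau'$:

$$A=\theta(y),\quad A'=\theta(-y),\quad B=\theta(y)e^{-uy},\quad B'=\theta(-y)e^{-uy}.$$

We omit a factor $z^y$ in each propagator, since it cancels around the loop. The atomic propagator is then $\mathcal G=aA+bB-bA'-dB'$. With $m$ inserted at time zero it becomes $-\sigma b(B+A')$. With $h-a$ inserted it becomes $a(A-\mathcal G)$.

Two spins, two directions and the loop sign give

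$$\Gamma_{\rm plaq}=-4x^4ab^2\,\mathrm{tr}\big[(B+A')^2(A-\mathcal G)\mathcal G\big].$$

The trace $\mathrm{tr}[(B+A')^2YY']$ is symmetric in $Y$ and $Y'$, by time reversal. It is also invariant under the simultaneous exchange $A\leftrightarrow B'$, $B\leftrightarrow A'$, as follows by multiplying all kernels by $e^{uy}$ and transposing. Six cases remain. Summing over the time orderings allowed by the step functions gives:

| $YY'$ | from $BB$ | from $BA'+A'B$ | from $A'A'$ |
|---|---|---|---|
| $AA$ | $0$ | $2S_1$ | $2S_0$ |
| $AB$ | $0$ | $2S_2$ | $S_1+S_2$ |
| $BB$ | $0$ | $2S_3$ | $2S_3$ |
| $AA'$ | $S_2$ | $2S_1+3S_2+S_3$ | $S_0$ |
| $BA'$ | $S_3$ | $2S_3+4S'$ | $S_3$ |
| $AB'$ | $S_-$ | $2S_1+2S_-+2S''$ | $S_-$ |

Using $A-\mathcal G=b(2A-B+A')+d(A+B')$ and $a+2b+d=1$, we find

$$\begin{aligned}\frac{\Gamma_{\rm plaq}}{4x^4ab^2}={}&2(S_0+S_1+S_2+S_3-4S')b^2-(5S_0+5S_1+S_2+S_3)b(a+d)\\&+(2S_0+4S_1+4S_-+2S'')d(1-2a).\end{aligned}\tag{S2}$$

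*Chain.* We first evaluate $\langle(h_3-a)m_1m_2\rangle$. If site 3 holds an extra particle for a time $s$, it contributes $H_+=a(1-a)-abe^{-us}$. If it lacks a particle for a time $s$, it contributes $H_-=-a(b+de^{us})$. Put

$$D(s)=H_++e^{-us}H_-=2ab(1-e^{-us}).$$

Label hops on bond 12 by $e$ and hops on bond 23 by $f$. Let $s_e$ and $s_f$ be their separations in time. Sites 1 and 2 start singly occupied. If an $e$ hop acts on this initial configuration, the spins must be antiparallel, and the doublon can form on either site. The six orderings give:

| Ordering | Weight of each | Integral of each |
|---|---|---|
| $eeff$, $ffee$ | $-4b^2e^{-us_e}D(s_f)$ | $-8ab^3(S_1-S_2)$ |
| $effe$ | $-4b^2e^{-u(s_e-s_f)}D(s_f)$ | $-8ab^3(S_2-S_3)$ |
| $feef$ | $0$ | $0$ |
| $efef$, $fefe$ | $-2b^2e^{-us'}D(s_f)$ | $-4ab^3(S_1-S_3)$ |

Here $s'$ is the gap between consecutive hops that lies outside the $f$ interval. In $feef$, site 2 is empty or full during the $e$ hops, so the sum over $m_1$ vanishes. In the crossed orderings the Pauli principle fixes the spin of the $f$ hops, and the crossing sign cancels the on-site anticommutation sign.

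We must subtract the product of two second-order terms. These are $\langle m_1m_2\rangle^{(2)}=-4x^2b^2w$ and the contribution of bond 23 to $\langle h_3\rangle$,

$$2x^2\!\int_0^1\!(1-s)\big[H_+(b+de^{us})+H_-(a+be^{-us})\big]ds .$$

The result is

$$\frac{\Gamma_{\rm chain}}{4x^4ab^2}=-2b(3S_1-S_2-2S_3)+w\big[b(1-2a-2d)-4b^2w+2d(1-2a)\bar w\big].\tag{S3}$$

*Sum.* Adding Eqs. (S2) and (S3) gives

$$\Gamma=4x^4ab^2\big[\mathcal Bb^2-\mathcal Ab(a+d)+\mathcal Cd(1-2a)\big]+O(x^6),\tag{S4}$$

with

$$\begin{aligned}
\mathcal A&=5S_0+11S_1-S_2-3S_3+w,\\
\mathcal B&=2S_0-10S_1+6S_2+10S_3-8S'+2w-4w^2,\\
\mathcal C&=2S_0+4S_1+4S_-+2S''+2w\bar w .
\end{aligned}$$

Substitution yields Eqs. (3)–(5). The remainder is controlled by (i), since $\Gamma$ is even in $x$.

### Uniqueness of the high-temperature reversal

For $0<u<\infty$ we show that

$$0<\mathcal A\le1\le\mathcal C,\qquad\mathcal B>0.\tag{S5}$$

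- The ordering $S_1\ge S_2\ge S_3$ gives $\mathcal A>0$.
- The Taylor series of $u^4\mathcal C$ starts with $u^4$ and has nonnegative coefficients, so $\mathcal C\ge1$.
- In $u^4e^u(1-\mathcal A)$, the coefficient of $u^n/n!$ vanishes for $n\le4$. For $n\ge5$ it equals $(n-3)(n-4)(19n^2-49n+10)/24>0$.
- In $u^4e^{2u}\mathcal B$, the corresponding coefficient vanishes for $n\le4$ and equals 40 for $n=5$. For $n\ge6$ it is

$$2^n(n-1)\Big[\tfrac{n(n-2)(n-3)}{192}+\tfrac{n(n-2)}{24}+\tfrac n2-4\Big]+7n^2-9n+2>0 .$$

By Eq. (S5), the coefficients of $P_u$ have signs $(-,\ast,+,+)$, where the second sign is arbitrary. Descartes' rule gives exactly one positive root, and this root is simple.

Half filling corresponds to $z=e^{u/2}$, where $a=d$. There the bracket in Eq. (S4) equals $b[\mathcal Bb+2a(\mathcal C-\mathcal A)]>0$. Hence $z_\star<e^{u/2}$.

By (i) and Eq. (S1), $\Gamma/(x^4z^3)$ is analytic in $(x^2,z)$ near $\{0\}\times[0,e^{u/2}]$. At $x=0$ it has one simple zero and does not vanish at the endpoints. The implicit function theorem and compactness then give exactly one zero for small $x$, displaced by $O(x^2)$. Since $\delta=a-d+O(x^2)$, Eq. (6) follows.

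At $u=\infty$ we have $P_\infty=(2z-5)/24$. The additional endpoint $1/z=0$ is handled in the same way, because $z\Gamma/x^4$ is analytic there and equals $1/96$ at $x=0$. This proves Result 2.

### Weak-coupling expansion

We set $t=1$ and use the following standard consequence of the determinant and tree bounds [19]. At fixed $T>0$ and $\mu$, add a translation-invariant on-site perturbation to the free Hamiltonian. Local expectation values are then analytic in its coefficients, in a neighbourhood of zero independent of $L$, and they converge as $L\to\infty$. In particular, $\Gamma$ and $\delta$ are jointly analytic in $U$ and $\tilde\mu=\mu-U/2$, for small $U$ and $\tilde\mu$ in any compact interval.

*Free fermions.* With $g_{ij}=\langle c^\dagger_{i\sigma}c_{j\sigma}\rangle$, Wick's theorem gives

$$\Gamma_0=-2\big[(1+\delta)g_{12}g_{13}g_{23}+g_{13}^2g_{23}^2\big].\tag{S6}$$

The NN amplitude $g$ is positive. To study the diagonal amplitude $g_d$, rotate momenta to $(k_x\pm k_y)/2$. Let $\mathbb E$ denote the average over independent uniform angles $\vartheta,\vartheta'\in[0,\pi/2]$. Put $c=\cos\vartheta$, $c'=\cos\vartheta'$ and $\xi=4cc'$.

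For $\mu\le0$, define $\Delta=1/(\cosh\beta\xi+\cosh\beta\mu)$. Then

$$\delta=\sinh(\beta|\mu|)\,\mathbb E\Delta,\qquad g_d=\tfrac12\sinh(\beta|\mu|)\,\mathbb E[(1-2c^2)\Delta].$$

Both $1-2c^2$ and $\Delta$ decrease with $c$, and $\mathbb E(1-2c^2)=0$. Hence $g_d>0$ for $\mu<0$.

It follows that $\Gamma_0<0$ on the diagonal bond for $\delta\ge0$, and on the NN bond for $\delta>0$. On the NN bond, $\Gamma_0=-g^2r\delta+O(\delta^2)$, where

$$r=\mathbb E[(1-2c^2)\Delta]/\mathbb E\Delta\,\big|_{\mu=0}\in(0,1).\tag{S7}$$

*First order at half filling.* Let $\nu=n_\sigma-\frac12$, and let $v$ run over lattice sites. At $\tilde\mu=0$, particle–hole symmetry allows us to replace $h_3$ by $\nu_{3\uparrow}\nu_{3\downarrow}$. In the free state, odd products of $\nu$ vanish for each spin. Thus

$$\partial_U\Gamma=-2\int_0^\beta\! d\tau\sum_v\langle\nu_v(\tau)\nu_3\rangle\big[\langle\nu_v(\tau)\nu_3\nu_1\nu_2\rangle-\langle\nu_v(\tau)\nu_3\rangle\langle\nu_1\nu_2\rangle\big].$$

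Put $G_v=\langle c_v^\dagger(\tau)c_0\rangle$, $\eta_v=(-1)^{v_x+v_y}$ and $\mathbf e=(1,1)$. Since $g_{13}=0$, Wick's theorem gives

$$\langle\nu_v(\tau)\nu_3\rangle=\eta_vG_v^2,\quad\langle\nu_1\nu_2\rangle=-g^2,\quad\langle\nu_v(\tau)\nu_3\nu_1\nu_2\rangle=-\eta_vg^2(G_v-G_{v-\mathbf e})^2 .$$

Therefore $\partial_U\Gamma=2g^2I$. We define $I$ and $\kappa$ by

$$I=\int_0^\beta F\,d\tau,\quad F=\sum_v\big(G_v^2G_{v+\mathbf e}^2-2G_v^3G_{v+\mathbf e}\big),\quad\kappa=\frac{2I}r .\tag{S8}$$

We prove $I>0$ below. Result 1 then follows in three steps:

1. Near $(U,\delta)=(0,0)$, the implicit function theorem gives a single zero, $\delta^\star=\kappa U+O(U^2)$.
2. Near $\delta=1$, Result 3(a) gives $\Gamma<0$ uniformly in $U$.
3. On the remaining compact interval, $\Gamma<0$ by continuity from $U=0$.

The diagonal bond needs only the last two steps.

As a check, small $\beta$ gives $I\simeq\beta^3/48$ and $r\simeq\beta^2/2$. Hence $\kappa\simeq\beta/12$, which agrees with the independent calculation of Eq. (6).

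### Positivity of the first-order coefficient

Since $F(\tau)=F(\beta-\tau)$, we take $\tau\le\beta/2$ and put $s=\beta/2-\tau$. By inversion symmetry,

$$F=\sum_vf(G_v,G_{v+\mathbf e}),\qquad f(y,y')=yy'(yy'-y^2-y'^2).$$

We use three properties of $f$:

- $f\ge0$ if $yy'\le0$.
- $f(y,y)=-y^4$.
- $f\ge-(y+y')^4/12$ for all real $y,y'$.

*Rows.* In the coordinates $p=v_x+v_y$ and $q=v_x-v_y$, the shift $\mathbf e$ is $p\to p+2$. Thus $F=\sum_qF_q$ splits into rows, with $F_q=F_{-q}$. The propagator is

$$G(p,q)=G(q,p)=\mathbb E[\cos(p\vartheta)\gamma_q(c)],\qquad\gamma_q(c)=\mathbb E_{\vartheta'}[\cos(q\vartheta')\varphi_\pm(\xi)].$$

Even $q$ uses $\varphi_+$ and odd $q$ uses $\varphi_-$, where

$$\varphi_+=\frac{\cosh s\xi}{2\cosh(\beta\xi/2)},\qquad\varphi_-=\frac{\sinh s\xi}{2\cosh(\beta\xi/2)}=\xi\int_0^s\varphi_+\,ds .$$

With $\Theta=\tanh(\beta\xi/2)$, these functions obey

$$\tfrac12e^{-\tau\xi}\le\varphi_+\le e^{-\tau\xi},\qquad0\le\varphi_-\le\tfrac12\Theta e^{-\tau\xi},\qquad-\partial_\xi\varphi_+\ge\tau\Theta\varphi_+ .\tag{S9}$$

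The product formula for $\cosh$ writes $\varphi_+$ as a product of completely monotone functions of $\xi^2$. By Bernstein's theorem, $\varphi_+$ is a positive mixture of Gaussians in $\xi$.

Each Gaussian has the form $e^{-y(1+\cos2\vartheta')}$ with $y\ge0$. Its average against $\cos2k\vartheta'$ is $(-1)^ke^{-y}I_k(y)$, where $I_k$ is the modified Bessel function. Its average against $\cos\vartheta'\cos(2k+1)\vartheta'$ is $(-1)^ke^{-y}[I_k(y)-I_{k+1}(y)]/2$. Since $I_k\ge I_{k+1}\ge0$, for $q\ge0$ we obtain

$$(-1)^{\lfloor q/2\rfloor}\gamma_q\ge0,\qquad|\gamma_q(\tau)|\le|\gamma_q(\tau=0)|\ \text{ for odd }q.\tag{S10}$$

*Rows $0$ and $\pm1$.* By Eq. (S10), $G(p,0)=\mathbb E\gamma_p$ and $G(p,1)=\mathbb E[c\gamma_p]$ alternate in sign for $p\ge0$. Put $g_0=G(0,0)$, $g_1=-G(2,0)$ and $g_N=G(1,1)$. Keeping only the central pairs gives

$$F_0\ge2g_0^3g_1+2g_0^2g_1^2,\qquad F_{\pm1}\ge-g_N^4 .$$

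*Other rows.* Let $W_p=G(p-1,q)+G(p+1,q)$. Parseval's identity gives

$$R_q:=\sum_pW_p^2=4\,\mathbb E[c^2\gamma_q^2].$$

We have $W_p=W_{-p}$. The term $p=0$ occurs only for odd $q$ and contributes exactly $-W_0^4/16$. Hence $F_q\ge-R_q^2/24$ for even $q$, and $F_q\ge-R_q^2/16$ for odd $q$.

For $q=2$, note that $|\gamma_2|\le\gamma_0$ and that $\gamma_0$ decreases with $c$. Therefore $g_0\ge\gamma_0(c)\frac2\pi\arcsin c$. Since $\sin^2\theta\le\frac34\theta$ for $\theta\ge0$, we get $c^2|\gamma_2|\le\frac{3\pi}8g_0$. Together with $\mathbb E|\gamma_2|=g_1$, this yields $R_2\le\frac{3\pi}2g_0g_1$ and

$$F_2+F_{-2}\ge-\tfrac{3\pi^2}{16}g_0^2g_1^2\ge-2g_0^2g_1^2 .$$

The second term in the bound on $F_0$ cancels this loss. With $\alpha_q=1/12$ for even $q$ and $\alpha_q=1/8$ for odd $q$, we have shown

$$F\ge2g_0^3g_1-2g_N^4-\sum_{q\ge3}\alpha_qR_q^2 .\tag{S11}$$

We now integrate each term over $0\le\tau\le\beta/2$.

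*Distant rows.* Both $\varphi_+$ at any $\tau$ and $\varphi_-$ at $\tau=0$ are monotone in $\xi$. Their variation on $[0,4]$ is at most $\omega/2$, where $\omega=\tanh2\beta$. Integration by parts and Eq. (S10) give $|\gamma_q|\le\omega/(\pi q)$.

The variable $c'$ stochastically dominates a uniform variable on $[0,1]$. Equation (S9) therefore also gives $c|\gamma_q|\le C_q/(2\tau)$, with $C_q=1/2$ for even $q$ and $C_q=1/4$ for odd $q$. Thus

$$R_q\le\min\{2\omega^2/(\pi q)^2,\;C_q^2/\tau^2\}.$$

Integrating the square of this minimum over $[0,\infty)$ gives at most $\frac43(\sqrt2/\pi)^3C_q/q^3$. Alternatively, we can use only its first entry on $[0,\beta/2]$. The required sums are

$$\begin{aligned}\sum_{q\ge3}\alpha_q\frac{C_q}{q^3}&=\frac{\zeta(3)-1}{192}+\frac{7\zeta(3)/8-1}{32},\\\sum_{q\ge3}\frac{\alpha_q}{q^4}&=\frac{\zeta(4)-1}{192}+\frac{15\zeta(4)/16-1}{8}.\end{aligned}$$

The last term of Eq. (S11) therefore costs at most

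$$N_1=\min\{3.3\times10^{-4},\;4.7\times10^{-5}\beta\omega^4\}.$$

*Central pair.* Equation (S9) gives $0\le g_N\le\frac18\mathbb E[\xi\Theta e^{-\tau\xi}]$. Integrate the fourth power over $\tau$, and use $\sum_{j=1}^4\xi_j\ge4\prod_j\xi_j^{1/4}$. This gives

$$2\int g_N^4\,d\tau\le\frac{(\mathbb E[\xi^{3/4}\Theta])^4}{8192}\le\frac{(\mathbb E[\xi\Theta])^3}{8192}.$$

We have $\mathbb E\xi=16/\pi^2$ and $\mathbb E\xi^2=4$, and $\xi\Theta$ is concave in $\xi^2$. Hence $\mathbb E[\xi\Theta]\le\min\{16/\pi^2,\,2\tanh\beta\}$. The cost is at most

$$N_2=\min\{5.21\times10^{-4},\;9.77\times10^{-4}\tanh^3\beta\}.$$

*Positive term.* Jensen's inequality gives $g_0\ge\frac12e^{-16\tau/\pi^2}$. Integration by parts in $\vartheta$ and Eq. (S9) give

$$g_1=\mathbb E[(1-c^2)(-\xi\partial_\xi\varphi_+)]\ge\tfrac\tau2\,\mathbb E[(1-c^2)\xi\Theta e^{-\tau\xi}].$$

The weight $(1-c^2)\xi^2$ is a probability density for $\mathbb E$. Under it, $\xi$ has mean $1024/(45\pi^2)<2.306$, and $\xi^2$ has mean 6.

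The function $\Theta/\xi$ is convex in $\xi^2$, so its mean under this weight is at least $\tanh(\sqrt6\beta/2)/\sqrt6$. It is also decreasing, so reweighting by it cannot raise the mean of $\xi$. A further use of Jensen's inequality gives

$$2g_0^3g_1\ge\frac{\tanh(1.22\beta)}{8\sqrt6}\,\tau e^{-7.17\tau}.$$

With $\chi(y)=1-(1+y)e^{-y}$, the integral of this term is at least

$$M=9.9\times10^{-4}\tanh(1.22\beta)\,\chi(3.585\beta).$$

*Comparison.* We have $I/2\ge M-N_1-N_2$. Three ranges cover all temperatures:

| Range | $10^4M$ is at least | $10^4(N_1+N_2)$ is at most |
|---|---|---|
| $\beta\ge2$ | $9.68$ | $8.51$ |
| $1\le\beta\le2$ | $7.25$ | $6.15$ |
| $0<\beta\le1$ | $14.7\tanh^3\beta$ | $13.6\tanh^3\beta$ |

The first two lines use the monotonicity of $M$. The last line uses $\beta\omega^4\le8\tanh^3\beta$ and $\chi(3.585\beta)\ge1.49\tanh^2\beta$. The second inequality is checked on two intervals:

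- For $\beta\le1/2$, the decrease of $\chi(y)/y^2$ gives $\chi(3.585\beta)\ge2.1\beta^2$.
- For $1/2\le\beta\le1$, concavity and the endpoint values give $\chi(3.585\beta)\ge0.87\beta$, while $\tanh^2\beta\le0.581\beta$.

Thus $I>0$ for every $\beta>0$. For $\beta\ge1$ we have $I\ge2.2\times10^{-4}$, and $r<1$ then gives $\kappa>4\times10^{-4}$. This completes the proof of Result 1.

## References

1. P. A. Lee, N. Nagaosa, X.-G. Wen, *Rev. Mod. Phys.* **78**, 17 (2006).
2. J. Koepsell *et al.*, *Nature* **572**, 358 (2019).
3. J. Koepsell *et al.*, *Science* **374**, 82 (2021); arXiv:2009.04440.
4. T. Chalopin *et al.*, arXiv:2412.17801.
5. *Imaging the interplay of kinetic and superexchange magnetism in the $t$-$t'$ Hubbard model*, arXiv:2612.33146.
6. M. Lebrat *et al.*, arXiv:2308.12269; M. L. Prichard *et al.*, arXiv:2308.12951.
7. *Sampling electronic Fock states using determinant quantum Monte Carlo*, arXiv:2403.18246.
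8. Y. Zhang, A. Sinha, M. M. Rams, J. Dziarmaga, arXiv:2510.04756.
9. T. Müller, R. Thomale, S. Sachdev, Y. Iqbal, arXiv:2408.01492.
10. H. Shackleton, S. Zhang, arXiv:2408.02190.
11. Y. Nagaoka, *Phys. Rev.* **147**, 392 (1966).
12. M. Aizenman, E. H. Lieb, *Phys. Rev. Lett.* **65**, 1470 (1990).
13. I. Morera *et al.*, arXiv:2209.05398; D. Pereira, E. J. Mueller, arXiv:2506.15669; E. Tulipman *et al.*, arXiv:2609.19264.
14. D. Ueltschi, *J. Stat. Phys.* **95**, 693 (1999); arXiv:cond-mat/9810320.
15. R. Kotecký, D. Preiss, *Commun. Math. Phys.* **103**, 491 (1986).
16. J. Ginibre, *J. Math. Phys.* **6**, 238 (1965).
17. R. M. Wilson, *J. Combin. Theory B* **16**, 86 (1974).
18. W. Metzner, *Phys. Rev. B* **43**, 8549 (1991); J. A. Henderson, J. Oitmaa, M. C. B. Ashley, *Phys. Rev. B* **46**, 6328 (1992).
19. W. de Siqueira Pedra, M. Salmhofer, *Commun. Math. Phys.* **282**, 797 (2008); Y. Kashima, arXiv:0904.0874.
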